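\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Prd}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

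\title[Orbifold structures on moduli of sextic curves]{Orbifold structures on moduli spaces of sextic curves with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The period map identifies the moduli space of plane sextics of a fixed simple singular type with an open subset of an arithmetic quotient. Yu, Zheng and Zhong proved that it respects the orbifold structures for nodal types, and asked about the other types. We answer this question for every type. The orbifold structures agree if and only if the type is not a degeneration of one of seventeen explicit types. In particular they agree when the total Milnor number is at most $15$, and this bound is sharp. In all cases the period map is a gerbe, and we determine its group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex plane sextic with at worst simple singularities, or \emph{simple sextic}, is the branch curve of a K3 surface of degree two. Shah \cite{Shah} and Looijenga \cite{Loo} used this to describe the moduli space of sextics arithmetically. Urabe \cite{Ura} and Degtyarev \cite{DegDef} reduced the classification of equisingular families to lattice theory. Extending the nodal case \cite{YZ}, Yu, Zheng and Zhong \cite{YZZ} identified each equisingular moduli space with an arrangement complement in an arithmetic quotient, and compared their compactifications. Both sides are naturally orbifolds. Their main theorem \cite[Theorem 1.1]{YZZ} asserts that the orbifold structures agree when all singularities are nodes, and the remaining types are left open in \cite[Remark 6.10]{YZZ}. Here we treat all of them.

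A \emph{singular type} $T$ is an equisingular deformation class of simple sextics. Let $\PP\calV_T\subset\PP^{27}$ be the space of curves of type $T$, and let $\calM_T$ be its quotient by $\PGL_3$. We call $T$ a \emph{degeneration} of $T'$ if $\PP\calV_T$ lies in the closure of $\PP\calV_{T'}$; the case $T=T'$ is allowed.

Let $Z$ have type $T$, and let $X$ be the minimal resolution of the double plane branched along $Z$. The lattice $\Lambda=H^2(X,\ZZ)$ contains the pullback $H$ of a line and the set $\Delta$ of classes of exceptional curves. We regard $\Delta$ as a Dynkin diagram. It spans a root lattice $L$, whose rank $\mu$ is the total Milnor number of $Z$. The lattice $Q=(\ZZ H\oplus L)^\perp$ has signature $(2,19-\mu)$. Let $\DD_T$ be the component of its period domain containing $H^{2,0}(X)$, and let $\calH_T\subset\DD_T$ be the union of the hyperplanes $r^\perp$ for roots $r\in H^\perp$ outside $L$.

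Denote by $\widehat\Gamma_T$ the group of isometries of $\Lambda$ preserving $H$, $\Delta$ and $\DD_T$. Let $\Gamma_T$ and $G_T$ be the image and the kernel of the restriction map $\widehat\Gamma_T\to\mathrm O(Q)$, and put $P\Gamma_T=\Gamma_T/\{\pm1\}$. The occult period map is a morphism of orbifolds, that is, of analytic quotient stacks,
\[
\Prd_T\colon[\PGL_3\bs\PP\calV_T]\longrightarrow[P\Gamma_T\bs(\DD_T-\calH_T)].
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $T$ be any singular type of simple sextics.
\begin{enumerate}
\item[(i)] The map $\Prd_T$ is a gerbe with finite group $G_T$. It is an isomorphism of orbifolds if and only if $G_T=1$.
\item[(ii)] We have $G_T\neq1$ if and only if $T$ is a degeneration of one of the following seventeen types, none of which is a degeneration of another:
\begin{itemize}
\item the thirteen types $T_R$ of \S\ref{subsec:thirteen}, with $\mu=16$ and $L=R\oplus R$, where $R$ is one of
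\begin{gather*}
E_8,\quad E_7+A_1,\quad E_6+A_2,\quad D_8,\quad D_6+2A_1,\quad D_5+A_3,\quad 2D_4,\\
A_8,\quad A_7+A_1,\quad A_5+A_2+A_1,\quad 2A_4,\quad 2A_3+2A_1,\quad 4A_2;
\end{gather*}
\item the four types $T_1,\dots,T_4$ of \S\ref{subsec:nine}, with $\mu=18$ and root lattices $3A_6$, $3D_6$, $3D_6$ and $3D_4+6A_1$.
\end{itemize}
In particular, $\Prd_T$ is an isomorphism of orbifolds whenever $\mu\le15$, and $15$ is optimal.
\item[(iii)] Exactly $22$ types have $|G_T|>2$. They are listed in Table \ref{tab:groups}. Every other type with $G_T\ne1$ has $G_T\cong\ZZ/2$.
\end{enumerate}
\end{thm}

\begin{table}[htbp]
\centering\small
\caption{The types with $|G_T|>2$, as constructed in \S\ref{subsec:four} and \S\ref{sec:three}}\label{tab:groups}
\begin{tabular}{ll}
\toprule
$G_T$ & Root lattices\\
\midrule
$\ZZ/3$ & $3A_6$,\ $3A_6+A_1$,\ $3D_6$ (two types),\ $3D_6+A_1$,\ $3D_4+6A_1$\\
$(\ZZ/2)^2$ & $4D_4+kA_1$ $(k=0,1,2)$,\ $4A_3+6A_1$,\ $2A_7+4A_1$,\ $2A_7+A_3+2A_1$\\
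$\mathfrak S_3$ & $3E_6$,\ $3E_6+A_1$,\ $3A_5+3A_1$ (two types),\\
 & $3A_5+4A_1$,\ $3A_5+D_4$ (two types)\\
$\mathfrak A_4$ & $6A_3$,\ $4D_4+3A_1$\\
$(\ZZ/3)^2\rtimes\ZZ/2$ & $9A_2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{rmk}
A sextic has at most $15$ nodes, so the theorem contains the nodal case of \cite{YZZ}. A root lattice need not determine a singular type, and the lists above refer to the specific families constructed below.
\end{rmk}

The closest earlier work is Degtyarev's study of \emph{stable symmetries} \cite{DegSym}, the projective automorphisms that persist under equisingular deformation. He showed that they form the group $G_T$ if $\mu\le18$ or if the sextic is irreducible, and he computed this group for all irreducible sextics. His list therefore already contains types with $G_T\ne1$; he left the reducible case open. He also related stable involutions of irreducible sextics to maximal trigonal curves, and conjectured a similar relation for reducible ones \cite[Conjecture 4.2.3]{DegSym}. In \cite{DegII} he treated sextics of torus type that split into a quartic and a conic, and found the group $\mathfrak S_3$ for those made of three conics. See also the appendix of \cite{DI}. The new content of Theorem \ref{thm:main} is the complete treatment of reducible sextics, together with the uniform bound and the seventeen minimal types. Our construction of sextics from trigonal curves is Degtyarev's, and we use his classification for elements of order three on irreducible curves.

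The proof has three ingredients. The first is a Lefschetz count in the manner of Nikulin \cite{Nik} and Mukai \cite{Muk}. It shows that a nontrivial element of $G_T$ either has order two and moves exactly $16$ vertices of $\Delta$, or has order three and moves exactly $18$. The second is that $G_T$ can only grow under degeneration, while the vertices fixed by an element can be smoothed away without losing that element. The third is a computation of Euler characteristics. For involutions it leads to the extremal rational elliptic surfaces of Miranda and Persson \cite{MP}. For order three it leads to a few configurations of lines, conics and cubics.

In \S\ref{sec:periods} we recall the facts that we need, and \S\ref{sec:orbifold} contains the first two ingredients. Elements of order two and three are classified in \S\ref{sec:two} and \S\ref{sec:three}. We finish the proof in \S\ref{sec:groups} and give examples in \S\ref{sec:examples}.

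\section{Simple Sextics and K3 Surfaces}\label{sec:periods}

\subsection{Period Maps}
Let $\iota$ be the covering involution of $X$. Let $\DD_1\supset\DD_T$ be the period domain of $H^\perp$, and let $\Gamma_1$ be the group of isometries of $\Lambda$ preserving $H$ and $\DD_1$. The hyperplanes $r^\perp$, for roots $r\in H^\perp$, are locally finite in $\DD_1$. Those with $r$ of divisibility two in $H^\perp$ form an arrangement $\calH_\infty$. We write $\overline\calM$ for the GIT quotient of the space of sextics and $\calM^{\rm ADE}\subset\overline\calM$ for the locus of simple sextics.

A \emph{marking} of a curve $Z'$ of type $T$ is an isometry $H^2(X',\ZZ)\to\Lambda$ that sends $H'$ to $H$, $\Delta'$ to $\Delta$, and $H^{2,0}(X')$ to a point of $\DD_T$. That point is the period of the marked curve. The following facts go back to \cite{Shah,Ura,DegDef,DegSym}; in this notation they are found in \cite[\S\S2, 3, 4.1, 6.1]{YZZ}.

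\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(a)] We have $\mu\le19$. The variety $\PP\calV_T$ is smooth and irreducible of dimension $27-\mu$, and its points are GIT stable.
\item[(b)] Isomorphisms $(X,H)\cong(X',H')$ correspond bijectively to Hodge isometries matching $(H,\Delta)$ with $(H',\Delta')$. Each covers a projective equivalence $Z\cong Z'$, and each projective equivalence has two lifts, differing by $\iota$. The involution $\iota$ is central in $\widehat\Gamma_T$ and acts on $Q$ as $-1$.
\item[(c)] The period map is an isomorphism $\calM^{\rm ADE}\cong\Gamma_1\bs(\DD_1-\calH_\infty)$. The set $\Delta$ is a base of the system of roots orthogonal to $H$ and $H^{2,0}(X)$. The periods of marked curves of type $T$ are exactly the points of $\DD_T-\calH_T$.
\end{enumerate}
\end{thm}

Write $Z=Z(F)$ and $\widehat X=\{t^2=F(x,y,z)\}\subset\PP(1,1,1,3)$. The surface $\widehat X$ has no odd rational cohomology, and $H^2(\widehat X,\QQ)=\QQ H\oplus Q_\QQ$. Hence, for any subgroup $K$ of the finite group $\Aut(X,H)$, the topological Euler characteristic satisfies
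\begin{equation}\label{eq:euler}
\chi(\widehat X/K)=3+\rank Q^K.
\end{equation}
Since $\chi(\widehat X)=6-\chi(Z)$, the case $K=1$ gives
\begin{equation}\label{eq:eulerZ}
\chi(Z)=\mu-18.
\end{equation}

\subsection{Symplectic Automorphisms}
By Nikulin \cite{Nik}, a nontrivial symplectic automorphism of finite order of a K3 surface has exactly $8$ fixed points if its order is two, exactly $6$ if its order is three, and at most $4$ otherwise. Fix a primitive cube root of unity $\zeta$.

\begin{lem}\label{lem:linear}
The symplectic elements of $\Aut(X,H)$ form the stabilizer of the polynomial $F$ in $\PSL_3$. Moreover:
\begin{enumerate}
\item[(a)] A subgroup of this stabilizer of exponent two acts by sign changes in suitable coordinates. In particular its order is at most four.
\item[(b)] An element of order three is conjugate to $\mathrm{diag}(1,\zeta,\zeta^2)$. If one of its three fixed points in $\PP^2$ lies on $Z$, then $Z$ is singular there.
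\end{enumerate}
\end{lem}

\begin{proof}
An element of $\Aut(X,H)$ has the form $(v,t)\mapsto(Av,ct)$ with $A\in\SL_3$ and $F\circ A=c^2F$. It multiplies the holomorphic two-form by $c^{-1}$, which gives the first claim.

A group as in (a) is abelian. It lifts to $\SL_3$ because the centre of $\SL_3$ has odd order, and so it can be diagonalized.

An element of order three cannot fix a line pointwise, since it would then fix a curve on $X$ pointwise. So its eigenvalues are distinct, and they are $1,\zeta,\zeta^2$. Near a fixed point, say $(1:0:0)$, the function $F/x^6$ is invariant, while the local coordinates are multiplied by $\zeta$ and $\zeta^2$. Thus $F/x^6$ has no linear term.
\end{proof}

\section{Comparison of the Orbifold Structures}\label{sec:orbifold}

By Theorem \ref{thm:known}(b), a marking identifies $G_T$ with the group of automorphisms of $(X,H)$ acting trivially on $Q$. These are symplectic. Thus $G_T$ is a subgroup of the projective automorphism group $\Aut(Z)$ for every curve $Z$ of type $T$.

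\subsection{The Period Map as a Gerbe}
Put $\overline\Gamma_T=\widehat\Gamma_T/\langle\iota\rangle$. Since $\iota|_Q=-1$, there is an exact sequence
\begin{equation}\label{eq:ext}
1\to G_T\to\overline\Gamma_T\to P\Gamma_T\to1.
\end{equation}
The next statement refines the criterion of \cite[Proposition 6.5]{YZZ}.

\begin{prop}\label{prop:gerbe}
There is an isomorphism $[\PGL_3\bs\PP\calV_T]\cong[\overline\Gamma_T\bs(\DD_T-\calH_T)]$ under which $\Prd_T$ is induced by \eqref{eq:ext}. If $\mu\le18$, then $\Aut(Z)=G_T$ for a very general $Z$ of type $T$.
\end{prop}

\begin{proof}
Let $\calU$ be the space of curves of type $T$ with a marking taken modulo $\iota$. It is a principal $\overline\Gamma_T$-covering of $\PP\calV_T$, and it carries a commuting action of $\PGL_3$. This action is proper by Theorem \ref{thm:known}(a). By (b) it is free, and its orbits are the fibres of the holomorphic period map $\calU\to\DD_T-\calH_T$. This map is onto by (c). So $\PGL_3\bs\calU\to\DD_T-\calH_T$ is a holomorphic bijection between manifolds of dimension $19-\mu$, hence biholomorphic. Both stacks are therefore $[(\PGL_3\times\overline\Gamma_T)\bs\calU]$.

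If $\mu\le18$, then $\rank Q\ge3$, and the countable group $P\Gamma_T$ acts faithfully on $\DD_T$. A very general point then has stabilizer $G_T$ in $\overline\Gamma_T$.
\end{proof}

\subsection{A Counting Criterion}
For $g\in\Aut(X,H)$, let $m(g)$ be the number of vertices of $\Delta$ moved by $g$.

\begin{prop}\label{prop:count}
A symplectic element $g\ne1$ of $\Aut(X,H)$ lies in $G_T$ if and only if either $g$ has order two and $m(g)=16$, or $g$ has order three and $m(g)=18$.
\end{prop}

\begin{proof}
Since $g$ permutes the basis $\Delta$ of $L$, the Lefschetz formula reads
\[
|X^g|=3+(\mu-m(g))+\tr(g|_Q).
\]
As $g$ has finite order, it is trivial on $Q$ exactly when $\tr(g|_Q)=21-\mu$, that is, when $m(g)=24-|X^g|$. Because $m(g)\le19$, this forces $|X^g|\ge5$. Nikulin's fixed point numbers give the result.
\end{proof}

\begin{lem}\label{lem:free}
If $g\in G_T$ moves every vertex of $\Delta$, then $g$ fixes no singular point of $Z$.
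\end{lem}

\begin{proof}
The only automorphism of a connected ADE diagram without a fixed vertex is the flip of $A_{2k}$. If $g$ fixed a singular point, it would thus be an involution exchanging two curves that meet transversally at one point. This is impossible, because a symplectic involution has differential $-1$ at each fixed point.
\end{proof}

\subsection{Degenerations}
The lattice description of adjacent types is due to Degtyarev \cite[Proposition 5.1.1]{DegLarge}. We need a version that keeps track of $G_T$.

\begin{prop}\label{prop:degen}
\begin{enumerate}
\item[(a)] If some curve of type $T$ lies in the closure of $\PP\calV_{T'}$, then $T$ is a degeneration of $T'$, and $G_{T'}$ embeds in $G_T$.
\item[(b)] Let $g\in G_T$, and let $\Delta'\subset\Delta$ be the subdiagram of vertices moved by $g$. Then $T$ is a degeneration of a type $T'$ with diagram $\Delta'$ such that $g\in G_{T'}$.
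\end{enumerate}
\end{prop}

\begin{proof}
The quotient map onto $\calM^{\rm ADE}$ is open, so degenerations can be tested in $\calM^{\rm ADE}$. In particular, $T$ is a degeneration of $T'$ whenever the lattices can be identified so that $\DD_T\subset\DD_{T'}$.

(a) Use primes for the data of $T'$. The $\Gamma_1$-translates of $\DD_{T'}$ are intersections of root hyperplanes, so their union is closed. Hence the given curve has a period in $\DD_{T'}$. Identify its cohomology with $\Lambda$ accordingly. By Theorem \ref{thm:known}(c) we get $L'\subset L$, so $Q\subset Q'$ and $\DD_T\subset\DD_{T'}$.

The roots orthogonal to $H$ and $Q$ are those of $L$, and the Weyl group $W(L)$ acts simply transitively on the bases of $L$. Therefore
\begin{equation}\label{eq:weyl}
\{g\in\mathrm O(\Lambda)\mid gH=H,\ g|_Q=1\}=W(L)\rtimes G_T.
\end{equation}
This group contains $G_{T'}$, so it suffices to show that $G_{T'}\cap W(L)=1$.

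Suppose $g\ne1$ lies in this intersection. In a finite reflection group, the pointwise stabilizer of a subspace is generated by reflections \cite[Theorem 1.12]{Hum}. So some root $r$ is orthogonal to $\Lambda^g$. Since $\Lambda^g$ contains $H$ and $Q'$, the root $r$ lies in $L'$. But $g$ preserves $\Delta'$, so $\Lambda^g$ contains the sum of the positive roots of $L'$. This sum is orthogonal to no root of $L'$, a contradiction.

(b) Let $L'$ be the span of $\Delta'$. Choose a general point $\omega'$ of $\DD_1\cap L'^\perp$ close to the period of $Z$. Then $\omega'\notin\calH_\infty$. The roots orthogonal to $H$ and $\omega'$ are the roots of $L$ lying in $L'_\QQ$, and they have $\Delta'$ as a base. By Theorem \ref{thm:known}(c), $\omega'$ is the period of a simple sextic. After applying an element of $W(L')$, we may assume that its set of exceptional classes is $\Delta'$. Its type $T'$ satisfies $\DD_T\subset\DD_{T'}$.

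Finally, $g$ preserves $H$ and $\Delta'$, and $(g-1)\Lambda_\QQ=(g-1)L_\QQ\subset L'_\QQ$. So $(g-1)Q'\subset Q'\cap L'_\QQ=0$, and $g\in G_{T'}$.
\end{proof}

\begin{rmk}
By \eqref{eq:weyl}, the Weyl group in \cite[Lemma 4.2]{YZZ} has to be replaced by $W(L)\rtimes G_T$ when $G_T\ne1$. We do not use that lemma or its consequences.
\end{rmk}

\section{Elements of Order Two}\label{sec:two}

\subsection{Equations}
Give $x,y,w$ the weights $1,1,2$. For a form $f(x,y,w)$ of degree six containing $w^3$, suppose that the surface $t^2=f$ has only ADE singularities, with root lattice $R$. It defines a rational elliptic surface with a section, which is called \emph{extremal} if $\rank R=8$.

Miranda and Persson \cite[Theorems 4.1 and 5.4]{MP} proved that the singular fibres of an extremal surface form one of the sixteen configurations in Table \ref{tab:f}. They also proved that the configuration determines the surface, except that $\mathrm I_0^*\mathrm I_0^*$ occurs once for each value of the $j$-invariant. The discriminants in the table, taken with respect to $w$ and up to a constant, show that the listed forms realize all these surfaces. So every extremal $f$ can be brought to one of these forms by a linear change of $x,y$, a rescaling of $w$ and $f$, and a shift $w\mapsto w+q(x,y)$.

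\begin{table}[htbp]
\centering\footnotesize
\caption{Extremal forms. In the first three rows $a\in\CC$, and the second configuration occurs for $a=0$. For $2D_4$ we require $a\ne0,1$.}\label{tab:f}
\begin{tabular}{llll}
\toprule
$R$ & $f$ & Discriminant & Fibres\\
\midrule
$E_8$ & $w^3+ax^4w+x^5y$ & $x^{10}(4a^3x^2+27y^2)$ & $\mathrm{II^*I_1I_1,\ II^*II}$\\
$E_7+A_1$ & $w(w^2+ax^2w+x^3y)$ & $x^9y^2(a^2x-4y)$ & $\mathrm{III^*I_2I_1,\ III^*III}$\\
$E_6+A_2$ & $w^3+x^2(aw+xy)^2$ & $x^8y^3(4a^3x-27y)$ & $\mathrm{IV^*I_3I_1,\ IV^*IV}$\\
$D_8$ & $w(w^2+xyw+x^4)$ & $x^{10}(y^2-4x^2)$ & $\mathrm{I_4^*I_1I_1}$\\
$D_6+2A_1$ & $w(w-x^2)(w-xy)$ & $x^8y^2(x-y)^2$ & $\mathrm{I_2^*I_2I_2}$\\
$D_5+A_3$ & $w((w+xy)^2+x^2w)$ & $x^7y^4(x+4y)$ & $\mathrm{I_1^*I_4I_1}$\\
$2D_4$ & $w(w-xy)(w-axy)$ & $x^6y^6$ & $\mathrm{I_0^*I_0^*}$\\
$A_8$ & $w^3+(yw+x^3)^2$ & $x^9(4y^3-27x^3)$ & $\mathrm{I_9I_1I_1I_1}$\\
$A_7+A_1$ & $w((w+x^2)^2+y^2w)$ & $x^8y^2(4x^2+y^2)$ & $\mathrm{I_8I_2I_1I_1}$\\
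$A_5+A_2+A_1$ & $w^3+((x+y)w+x^2y)^2$ & $x^6y^3(x-2y)^2(4x+y)$ & $\mathrm{I_6I_3I_2I_1}$\\
$2A_4$ & $4w^2(w-xy)+((y-x)w-xy^2)^2$ & $x^5y^5(x^2-11xy-y^2)$ & $\mathrm{I_5I_5I_1I_1}$\\
$2A_3+2A_1$ & $w(w-x^2)(w-y^2)$ & $x^4y^4(x^2-y^2)^2$ & $\mathrm{I_4I_4I_2I_2}$\\
$4A_2$ & $w^3+(3xw+4x^3+4y^3)^2$ & $y^3(x^3+y^3)^3$ & $\mathrm{I_3I_3I_3I_3}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{thm}\label{thm:inv}
Let $Z$ be a simple sextic of type $T$. Then $G_T$ contains an involution if and only if $Z$ is projectively equivalent to a curve
\[
f(x,y,z^2+q(x,y))=0,
\]
where $q$ is a quadratic form and $f$ is either in Table \ref{tab:f} or one of the eight forms
\begin{equation}\label{eq:eight}
\begin{gathered}
(xw+y^3)^2-x^6,\qquad xy(w^2-x^ky^{4-k})\quad(k=2,3,4),\qquad xw(yw+x^3),\\
w(x^2w+y^4),\qquad xw(xw+y^3),\qquad x(xw^2+y^5).
\end{gathered}
\end{equation}
The coordinates can be chosen so that the involution is $z\mapsto-z$.
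\end{thm}

\begin{proof}
By Lemma \ref{lem:linear}, a symplectic involution $g$ can be written as $(z,t)\mapsto(-z,-t)$, with
\[
F=f(x,y,z^2),\qquad f=a_0w^3+a_2w^2+a_4w+a_6.
\]
Here and below, subscripts give the degrees of binary forms in $x,y$. The quotient of $\widehat X$ by $\iota g$ is $Y=\{t^2=f\}\subset\PP(1,1,2,3)$. Since $\iota|_Q=-1$, formula \eqref{eq:euler} shows that
\[
g\in G_T\iff\chi(Y)=3.
\]

\emph{Case $a_0\ne0$.} The surface $Y$ avoids the singular points of $\PP(1,1,2,3)$, so it has hypersurface singularities. They are rational, because $Y$ is a finite quotient of $\widehat X$. Hence they are ADE, with some root lattice $R$. Resolving them and blowing up the smooth point $x=y=0$ gives a rational elliptic surface, of Euler characteristic $12$. Thus $\chi(Y)=11-\rank R$, and $g\in G_T$ exactly when $f$ is extremal.

\emph{Case $a_0=0$.} We have $a_2\ne0$, since $Z$ has no point of multiplicity at least four. We also have $\delta=a_4^2-4a_2a_6\ne0$, since $Z$ is reduced. Remove the point $x=y=0$ from $Y$ and project to the $(x:y)$-line. The fibre over $p$ is the affine curve $t^2=f(p,w)$. Its Euler characteristic is $0$ if $a_2\delta$ does not vanish at $p$, is $2$ if $f(p,w)$ is a nonzero constant, and is $1$ otherwise. Therefore $\chi(Y)=3$ exactly in the following two situations.
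\begin{enumerate}
\item[(A)] The form $a_2\delta$ has a single zero $p$, and $f(p,w)$ is a nonzero constant.
\item[(B)] The form $a_2\delta$ has exactly two zeros, and $f(p,w)$ vanishes identically at every common zero $p$ of $a_2$ and $\delta$.
\end{enumerate}

In (A) we may write $a_2=x^2$ and $a_4=2xb_3$. Since $\delta$ is a multiple of $x^8$, we get $f=(xw+b_3)^2-cx^6$ with $c\ne0$ and $x\nmid b_3$. A shift of $w$ and a rescaling give the first form in \eqref{eq:eight}.

In (B) we may assume that $\delta$ is a monomial and that $a_2$ is $xy$ or $x^2$. If $a_2=xy$, then $\delta$ vanishes at one of its zeros, so we may assume $x\mid f$. Four cases remain.
\begin{itemize}
\item $a_2=xy$ and $xy\mid f$. Completing the square gives $xy(w^2-x^ky^{4-k})$, and we can take $k\ge2$ by symmetry.
\item $a_2=xy$, $x\mid f$ and $y\nmid f$. Then $\delta$ is a multiple of $x^8$. After a shift, $f=x(yw^2+\beta x^3w+b_5)$, and the form of $\delta$ forces $b_5=0$ and $\beta\ne0$.
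\item $a_2=x^2$ and $x\nmid f$. Then $\delta$ is a multiple of $y^8$. After a shift, $a_4=\beta y^4+\gamma xy^3$, and the form of $\delta$ forces $\beta\ne0$, $\gamma=0$ and $a_6=0$.
\item $a_2=x^2$ and $x\mid f$. After a shift, $f=x(xw^2+\beta y^3w+b_5)$, and $\beta^2y^6-4xb_5$ is a monomial. If $\beta\ne0$, then $b_5=0$. If $\beta=0$, then $b_5$ is a monomial, and it is prime to $x$ because $Z$ is reduced.
\end{itemize}
After rescaling, these are the other seven forms in \eqref{eq:eight}. Conversely, each of the eight forms satisfies (A) or (B).
\end{proof}

\subsection{Thirteen Types}\label{subsec:thirteen}
Fix a row $R$ of Table \ref{tab:f}. Consider the sextics $f(x,y,z^2+q)=0$ for which the binary form $f(x,y,q)$ has six distinct roots. By Bertini's theorem on the quadric cone $\PP(1,1,2)$, this is a nonempty Zariski open condition on the parameters. Such a sextic is smooth along $z=0$ and misses $(0:0:1)$. Elsewhere it is an unramified double cover of the curve $f=0$. So these sextics form an irreducible family with root lattice $R\oplus R$. We denote their singular type by $T_R$.

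\begin{cor}\label{cor:inv}
The group $G_T$ contains an involution if and only if $T$ is a degeneration of some $T_R$. In that case $\Delta$ contains the diagram of $R\oplus R$ as an induced subgraph, for some such $R$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:inv} and Proposition \ref{prop:degen}(a). For the rest, Proposition \ref{prop:degen}(b) lets us assume that the involution moves every vertex of $\Delta$. By Lemma \ref{lem:free}, it then fixes no singular point. The forms \eqref{eq:eight} give curves singular at $(0:0:1)$, and a multiple root of $f(x,y,q)$ gives a singular point on $z=0$. Both are excluded, so $T=T_R$ for some $R$.
\end{proof}

\subsection{Commuting Involutions}\label{subsec:four}
We shall use the cubic form
\[
\Pi_a(u,v,w)=(u+av+a^2w)(v+aw+a^2u)(w+au+a^2v).
\]
For $a^3\ne0,1$ it defines a triangle, whose vertices are $(a:-1:0)$ and its cyclic permutations.

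\begin{prop}\label{prop:four}
Exactly eight types satisfy $G_T\supset(\ZZ/2)^2$. Their root lattices are
\[
4D_4+kA_1\ (0\le k\le3),\quad 6A_3,\quad 4A_3+6A_1,\quad 2A_7+4A_1,\quad 2A_7+A_3+2A_1.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:linear}, we must decide when the group $V$ of sign changes lies in $G_T$ for $F=c(x_1^2,x_2^2,x_3^2)$. Put $u_i=x_i^2$, and consider the cubic $C=\{c=0\}$ and the lines $\ell_i=\{u_i=0\}$. Since $Z$ is simple, $C$ is reduced, contains no $\ell_i$, and is not singular at any point $\ell_i\cap\ell_j$.

Let $g_i\in V$ change the signs of $x_i$ and $t$. For $\{i,j,k\}=\{1,2,3\}$, the quotient of $\widehat X$ by $\{1,g_i,\iota g_j,\iota g_k\}$ is the double plane $s^2=u_ic$, where $s=tx_i$. Its Euler characteristic is $4-\chi(C)+|C\cap\ell_i|$. The invariants of these three groups in $Q_\QQ$ are the three nontrivial eigenspaces of $V$. By \eqref{eq:euler}, we have $V\subset G_T$ if and only if
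\[
|C\cap\ell_i|=\chi(C)-1\qquad(i=1,2,3).
\]
This forces $\chi(C)\ge2$. If $\chi(C)=2$, then $C$ is a cuspidal cubic or a conic with a secant. Only two lines meet such a curve in a single point, so this case is impossible. Three kinds of cubics remain.

\emph{Three concurrent lines} ($\chi=4$). The condition says that their common point lies on no $\ell_i$. Equivalently, $Z$ consists of three members of the pencil of conics through four points in general position. If $k$ of them are singular, the root lattice is $4D_4+kA_1$. Each $k$ gives one irreducible family of plane curves.

\emph{A triangle} ($\chi=3$). Each $\ell_i$ passes through a vertex, and no vertex lies on two of these lines. After rescaling the $u_i$, we have $c=\Pi_a$ with $a^3\ne0,1$. So $Z$ consists of three pairwise bitangent conics and has root lattice $6A_3$.

\emph{A conic $K$ with its tangent at a point $p$} ($\chi=3$). Each $\ell_i$ either passes through $p$ or is tangent to $K$ at a point $p_i\ne p$, and at most one passes through $p$. The singularities of $Z$ are found by substituting $u_i=x_i^2$ in local equations.
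\begin{itemize}
\item If all three lines are tangent, then $p$ gives $4A_3$ and each $p_i$ gives $2A_1$.
\item If $\ell_3$ passes through $p$ and misses $p_1,p_2$, then $p$ gives $2A_7$ and each of $p_1,p_2$ gives $2A_1$.
\item If $\ell_3$ joins $p$ to $p_1$, then $p$ gives $2A_7$, $p_1$ gives $A_3$, and $p_2$ gives $2A_1$.
\end{itemize}
Each of these three configurations varies in an irreducible family.
\end{proof}

\section{Elements of Order Three}\label{sec:three}

By Proposition \ref{prop:count}, elements of order three occur only for $\mu=18$ or $19$.

\subsection{Nine Types}\label{subsec:nine}
The \emph{weight} of a sextic is a sum over its singular points, in which $A_{3k-1}$ counts $k$, $E_6$ counts $2$, and all other points count $0$. We use the following results of Degtyarev, see \cite[Theorem 1.3.1]{DegSym} and \cite{DegOka}.

\begin{thm}[Degtyarev]\label{thm:deg}
For an irreducible simple sextic $Z$, the order of $G_T$ is divisible by three exactly in the following cases:
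\begin{enumerate}
\item[(a)] $Z$ has weight nine, and then $G_T\cong(\ZZ/3)^2\rtimes\ZZ/2$, with $\ZZ/2$ acting by $-1$;
\item[(b)] $Z$ has an equation $f_2^3+f_3^2=0$ with three points of type $E_6$ on $f_2=f_3=0$;
\item[(c)] $\pi_1(\PP^2-Z)$ maps onto the dihedral group of order $14$, and then $G_T\cong\ZZ/3$.
\end{enumerate}
The curves in \textup{(c)} form two singular types, with root lattices $3A_6$ and $3A_6+A_1$.
\end{thm}

Let $T_1$ be the type in (c) with root lattice $3A_6$. By the Pl\"ucker formulas, the sextics with nine cusps are the duals of smooth cubics; they form one type $T_9$. The types $T_2,\dots,T_8$ are defined by the families $F_a$ of Table \ref{tab:three}, in which
\[
e_1=x+y+z,\qquad e_2=xy+yz+zx,\qquad e_3=xyz.
\]

\begin{table}[htbp]
\centering\footnotesize
\caption{Families with a symmetry of order three}\label{tab:three}
\begin{tabular}{lllll}
\toprule
Type & Root lattice & $F_a$ & Excluded values & Simple special fibres\\
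\midrule
$T_2$ & $3D_6$ & $e_3(x^2y+y^2z+z^2x+ae_3)$ & $a^3=-27$ & $3D_6+A_1$ $(a^3=-27)$\\
$T_3$ & $3D_6$ & $\Pi_a(yz,zx,xy)$ & $a^3=0,1$ & none\\
$T_4$ & $3D_4+6A_1$ & $e_3(x+ay)(y+az)(z+ax)$ & $a^3=0,-1$ & $4D_4+3A_1$ $(a^3=-1)$\\
$T_5$ & $3E_6$ & $e_2^3+ae_3^2$ & $a=0,-27$ & $3E_6+A_1$ $(a=-27)$\\
$T_6$ & $3A_5+3A_1$ & $e_3(e_1^3+ae_3)$ & $a=0,-27$ & $3A_5+4A_1$ $(a=-27)$\\
$T_7$ & $3A_5+3A_1$ & $(x^2+ae_2)(y^2+ae_2)(z^2+ae_2)$ & $a=0,1,-\frac13$ & $3A_5+D_4$ $(a=-\frac13)$\\
$T_8$ & $6A_3$ & $\Pi_a(x^2,y^2,z^2)$ & $a^3=0,1$ & none\\
\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{lem:table}
The singularities of the curves $F_a=0$ are as stated in Table \ref{tab:three}. The cyclic permutation of $x,y,z$ belongs to $G_{T_i}$ for $2\le i\le8$.
\end{lem}

\begin{proof}
The cubic $x^2y+y^2z+z^2x+ae_3$ is smooth unless $a^3=-27$. For $a\ne0$, the cubic $e_1^3+ae_3$ is smooth unless $a=-27$. At these special values each has one node, off the triangle $e_3=0$. The first cubic passes through every vertex of the triangle and is tangent there to one side. The second has the three sides as inflectional tangents. This settles $T_2$ and $T_6$. It also settles $T_5$, which is the image of the second cubic under the standard Cremona transformation.

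For $T_4$, the last three lines are concurrent exactly when $a^3=-1$. For $T_3$ and $T_8$, the intersections of the conics are read from the identity
\[
(u+av+a^2w)-a(v+aw+a^2u)=(1-a^3)u.
\]

For $T_7$, the conics are smooth when $a\ne0,1$. The first two differ by $(x+y)(x-y)$. They meet with multiplicity three at $(0:0:1)$ and transversally at $(2a:2a:-1-a)$. The latter point lies on the third conic only for $a=-1/3$.

For the values of $a$ not excluded, the cyclic permutation fixes $F_a$ and moves every singular point. Proposition \ref{prop:count} gives the last claim.
\end{proof}

\begin{prop}\label{prop:eighteen}
The types with $\mu=18$ for which $G_T$ has an element of order three are $T_1,\dots,T_9$. For $2\le i\le8$, every curve of type $T_i$ is projectively equivalent to a member of the corresponding family $F_a$.
\end{prop}

We first isolate two computations. Let $g=\mathrm{diag}(1,\zeta,\zeta^2)$. If $g$ permutes the sides of a triangle cyclically, there are coordinates in which the triangle is $xyz=0$ and $g$ is the cyclic permutation. We call them \emph{cyclic coordinates}.

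\begin{lem}\label{lem:cube}
Let $c$ be a cubic form invariant under the cyclic permutation, such that $c(x,y,0)$ is a nonzero cube. After a diagonal change of coordinates, $c$ is proportional to $e_1^3+ae_3$.
\end{lem}

\begin{proof}
The coefficients of $x^3$ and $y^3$ agree, so $c(x,y,0)=\alpha(x+\epsilon y)^3$ with $\epsilon^3=1$. The invariant form $c-\alpha(x+\epsilon y+\epsilon^2z)^3$ is divisible by $z$, hence by $xyz$.
\end{proof}

\begin{lem}\label{lem:conics}
Let $C_1,C_2,C_3$ be smooth conics without a common point, permuted cyclically by $g$. Suppose that any two meet in two points, with multiplicities three and one. Then their union is projectively equivalent to a member of the family defining $T_7$.
\end{lem}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, let $p_k$ be the point of contact of $C_i$ and $C_j$.

Suppose first that the $p_k$ lie on a line $z=0$. Scale the matrix of $g$ so that $z$ is invariant. There are linear forms $u_1,u_2,u_3$ with sum zero, permuted cyclically, such that $p_k=\{z=u_k=0\}$. Then
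\[
C_3=(u_1+\gamma z)(u_2+\beta z)+cz^2,
\]
and $C_1,C_2$ are its translates. Their tangents at $p_3$ are $u_3+\beta z$ and $u_3+\gamma z$, so $\beta=\gamma$. Hence $C_1-C_2=(u_3+\beta z)(u_2-u_1)$. The second factor does not vanish at $p_3$, so the contact has order two, a contradiction.

We can therefore take cyclic coordinates with vertices $p_k$. Then
\[
C_1=x^2+\alpha yz+\beta zx+\gamma xy,\qquad C_2=y^2+\alpha zx+\beta xy+\gamma yz,
\]
with $\alpha\ne0$ by smoothness. Tangency at $(0:0:1)$ gives $\beta=\alpha s$ and $\gamma=\alpha/s$ for some $s\ne0$. The contact has order three only if
\[
C_1-sC_2=x^2+(\gamma-s\beta)xy-sy^2
\]
vanishes on the common tangent $y=-sx$. This means $(1-\alpha)(1-s^3)=0$. If $\alpha=1$, then $C_1=(x+sz)(x+y/s)$ is singular. So $s^3=1$, and the substitution $(x,y,z)\mapsto(sx,s^2y,z)$ gives the required form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eighteen}]
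The nine types have an element of order three by Theorem \ref{thm:deg} and Lemma \ref{lem:table}. They are distinguished by their root lattices and the degrees of their components. So it suffices to take any $Z$ with $\mu=18$ and $g\in G_T$ of order three, and to show that $Z$ has type $T_1$ or $T_9$, or is equivalent to some $F_a$.

By Proposition \ref{prop:count} and Lemmas \ref{lem:free} and \ref{lem:linear}(b), $g$ acts freely on $Z$. By \eqref{eq:eulerZ}, we have $\chi(Z)=0$. In diagonal coordinates, the equation of an invariant subcurve of degree $d$ is an eigenvector of $g$ containing $x^d,y^d,z^d$, so $3\mid d$. For $d=3$ it is a combination of $x^3,y^3,z^3,xyz$ in which the first three occur. Such a cubic is smooth or a triangle. Thus $Z$ is irreducible, or a union of two invariant cubics of this kind, or a union of three smooth conics permuted cyclically.

\emph{Irreducible curves.} Apply Theorem \ref{thm:deg}. With $\mu=18$, case (a) forces nine cusps and case (c) gives $T_1$. In case (b) the three triple points are not collinear, by B\'ezout's theorem. In cyclic coordinates with these vertices, $F=c(yz,zx,xy)$ for an invariant cubic $c$. The tangent cone $c(y,x,0)$ at $(0:0:1)$ is a nonzero cube. Lemma \ref{lem:cube} gives the family $T_5$.

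\emph{Two cubics $C,C'$.} Here $|C\cap C'|=\chi(C)+\chi(C')$, so at least one of them is a triangle.

Suppose $C$ is a triangle and $C'$ is smooth, and use cyclic coordinates for $C$. The equation of $C'$ is invariant, since it does not vanish at $(1:1:1)$. So it has the form
\[
\alpha(x^3+y^3+z^3)+\beta(x^2y+y^2z+z^2x)+\gamma(xy^2+yz^2+zx^2)+\delta xyz.
\]
The set $C\cap C'$ is a single orbit. If it consists of the vertices, then $\alpha=\beta\gamma=0$, which gives $T_2$. Otherwise each side meets $C'$ in one point, and Lemma \ref{lem:cube} gives $T_6$.

If both cubics are triangles, they meet in two orbits, with multiplicities one and two. So the vertices of one triangle lie on the other, which gives $T_4$.

\emph{Three conics.} Let $n_k$ be the number of points lying on exactly $k$ of the conics. Then $n_2+2n_3=6$, and both numbers are multiples of three.

If $(n_2,n_3)=(0,3)$, take cyclic coordinates with vertices at the triple points. The conics are linear forms in $(u,v,w)=(yz,zx,xy)$. Any two are tangent at a vertex, so their pencil contains one of $u,v,w$.

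If $(n_2,n_3)=(6,0)$, two conics meet with multiplicities $(3,1)$ or $(2,2)$. The first case is Lemma \ref{lem:conics}. In the second, each pencil contains a double line. We can scale the equations so that
\[
C_1=C_3+l_2^2,\qquad C_2=C_3+l_1^2,\qquad C_1-\lambda C_2=l_3^2.
\]
Then $(1-\lambda)C_3=l_3^2-l_2^2+\lambda l_1^2$. If $\lambda=1$, then $l_1$ and $l_2$ are proportional, contradicting $n_3=0$. So $C_3$ is a combination of the $l_i^2$, and the $l_i$ are independent because $C_3$ is smooth. In cyclic coordinates for the triangle $l_1l_2l_3=0$, the conics are linear forms in $(u,v,w)=(x^2,y^2,z^2)$. Again each pencil contains one of $u,v,w$.

In both situations, write one conic as $\alpha u+\beta v+\gamma w$, where $\alpha\beta\gamma\ne0$ by smoothness. The condition on the pencils says that a $2\times2$ minor of
\[
\begin{pmatrix}\alpha&\beta&\gamma\\ \gamma&\alpha&\beta\end{pmatrix}
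\]
vanishes. After replacing the conic by a translate, we have $\beta^2=\alpha\gamma$. So $F$ is proportional to $\Pi_a(u,v,w)$, which gives $T_3$ or $T_8$.
\end{proof}

\subsection{Maximal Milnor Number}

\begin{prop}\label{prop:nineteen}
Exactly seven types with $\mu=19$ have an element of order three in $G_T$. They are the type $3A_6+A_1$ of Theorem \ref{thm:deg}, the five types in the last column of Table \ref{tab:three}, and the type of the curve
\begin{equation}\label{eq:concurrent}
xy(x+y)\bigl(z^3-xy(x+y)\bigr)=0,
\end{equation}
whose root lattice is $3A_5+D_4$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:count}, \ref{prop:degen} and \ref{prop:eighteen}, these types are the proper degenerations of $T_1,\dots,T_9$. Given such a type and $g$ of order three, choose $T_i$ as in Proposition \ref{prop:degen}(b). Then $\Delta$ is the diagram of $T_i$ with one added vertex, fixed by $g$. This vertex is either isolated or the centre of a $D_4$ whose ends are permuted.

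For $T_1$ and $T_9$ the vertex must be isolated. The curve then has one node and otherwise unibranch singularities, so it is irreducible. The case $3A_6+A_1$ is covered by Theorem \ref{thm:deg}. A curve with $9A_2+A_1$ would have class $30-27-2=1$, which is impossible.

For $2\le i\le8$, the map $a\mapsto[F_a]$ extends to a morphism $\PP^1\to\overline\calM$. By Proposition \ref{prop:eighteen}, its image is the closure of $\calM_{T_i}$. So we only need its values at $a=\infty$ and at the excluded values of $a$.

Each entry in the last column of Table \ref{tab:three} gives one type, since the three values of $a$ for $T_2$ or $T_4$ give curves related by diagonal matrices. At all other values in question, apart from $a=0$ for $T_6$, the limit of $F_a$ is a double triangle or a triple smooth conic. These curves are semistable and not stable \cite{Shah}, so their images lie outside $\calM^{\rm ADE}$.

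In the remaining case, put $a=27s^3$ and substitute $(x+sz,\,y+sz,\,-x-y+sz)$ for $(x,y,z)$. The equation becomes $c_s(z^3+c_s)=0$, where $c_s$ is the product of these three linear forms. At $s=0$ we obtain \eqref{eq:concurrent}, a smooth cubic with three concurrent inflectional tangents.
\end{proof}

\section{Determination of the Groups}\label{sec:groups}

\begin{prop}\label{prop:groups}
For the sixteen types of Propositions \ref{prop:eighteen} and \ref{prop:nineteen}, the group $G_T$ is as stated in Table \ref{tab:groups}.
\end{prop}

\begin{proof}
Theorem \ref{thm:deg} covers $3A_6$, $3A_6+A_1$ and $9A_2$.

Consider $6A_3$ and $4D_4+3A_1$. By Proposition \ref{prop:count} and Lemma \ref{lem:linear}(a), the order of $G_T$ is not divisible by $8$. For $6A_3$, the sign changes and the cyclic permutation generate a subgroup $\mathfrak A_4$ of $G_T$. An automorphism preserving each conic preserves the three chords of contact, and so is a sign change. Thus $|G_T|$ divides $24$, and $G_T\cong\mathfrak A_4$. For $4D_4+3A_1$, the action on the four triple points embeds $G_T$ in $\mathfrak S_4$. Its order is divisible by $12$, by Proposition \ref{prop:four}, so again $G_T\cong\mathfrak A_4$.

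In each remaining case, $Z$ has exactly three singular points of largest Milnor number. They have type $A_5$, $D_4$, $D_6$ or $E_6$, and they give a homomorphism $G_T\to\mathfrak S_3$. An element of the kernel fixes a vertex in each of their three diagrams. If $\mu=19$ it fixes one more vertex, namely the centre of the $D_4$ or the vertex of the only node lying on a single component. So it moves at most $15$ vertices, and it is trivial by Proposition \ref{prop:count}. Hence $G_T$ is $\ZZ/3$ or $\mathfrak S_3$.

All members of the families $T_5,T_6,T_7$ are invariant under the permutations of $x,y,z$. Their groups are therefore $\mathfrak S_3$, by Propositions \ref{prop:eighteen} and \ref{prop:gerbe}. The same holds for their degenerations, by Proposition \ref{prop:degen}(a).

An involution in $G_T$ fixes exactly $\mu-16\le3$ vertices. For the types with three points $D_6$, it would preserve one of these diagrams and fix at least four vertices. For $T_4$, it would fix at least two vertices of some $D_4$, and also one of the three nodes of the triangle $(x+ay)(y+az)(z+ax)=0$; but here $\mu-16=2$. So $G_T\cong\ZZ/3$ in these cases.
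\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:gerbe}.

For (ii), the seventeen types have $G_T\ne1$, and so do their degenerations by Proposition \ref{prop:degen}(a). Conversely, suppose $G_T\ne1$. If $G_T$ contains an involution, Corollary \ref{cor:inv} applies. Otherwise it contains an element of order three, so $T$ is a degeneration of some $T_i$. Then $G_{T_i}$ embeds in $G_T$ and has odd order, so $i\le4$ by Proposition \ref{prop:groups}. A proper degeneration increases $\mu$, and the groups of $T_1,\dots,T_4$ contain no involution. Hence none of the seventeen types is a degeneration of another.

For (iii), suppose $|G_T|>2$. If $3$ divides $|G_T|$, then $T$ is one of the sixteen types of Proposition \ref{prop:groups}. Otherwise $G_T\cong(\ZZ/2)^2$, by Proposition \ref{prop:count} and Lemma \ref{lem:linear}(a). Two of the eight types in Proposition \ref{prop:four} are among the sixteen, which leaves six. This gives $22$ types.
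\end{proof}

\section{Examples and Applications}\label{sec:examples}

\subsection{Small Milnor Number}
The examples studied in \cite[\S7]{YZZ} are a quintic with a line, a quartic with two bitangents, and the Zariski pair with six cusps. They all have $\mu\le13$, so their period maps are isomorphisms of orbifolds.

\subsection{Six Lines}
Six lines with $k$ triple points and no point of higher multiplicity have root lattice $kD_4+(15-3k)A_1$, so $\mu=15+k$. For $k\le2$ there is no element of order three in $G_T$, and Corollary \ref{cor:inv} excludes involutions. Thus $\Prd_T$ is an isomorphism of orbifolds. For $T_4$, where $k=3$, it is a $\ZZ/3$-gerbe. For the six lines joining four general points, where $k=4$, it is an $\mathfrak A_4$-gerbe.

\subsection{Stable Symmetries}
For $\mu\le18$, the group $G_T$ is the automorphism group of a very general curve of type $T$, and it is the group of stable symmetries in the sense of \cite{DegSym}. Theorem \ref{thm:main} therefore determines the stable symmetry groups of all simple sextics with $\mu\le18$, reducible or not.

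For $\mu=19$, the group $G_T$ is the symplectic part of $\Aut(Z)$. The quotient is $P\Gamma_T$, which has order at most three because $Q$ is definite of rank two. We have not computed this quotient. It appears on both sides of the period map and does not affect the comparison.

\end{document}
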